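\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Volume-Preserving Great Circle Flows and the Failure of Hopf Rigidity on Spheres of Dimension Greater than Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Gluck and Gu, a divergence-free unit vector field on the round three-sphere whose orbits are great circles is a Hopf field. We show that the corresponding statement is false on every sphere of odd dimension at least five. In particular we construct an infinite-dimensional family of real-analytic counterexamples, accumulating at the Hopf fields, and we classify its members up to congruence. A second construction realizes every complex structure close to an orthogonal one as the transverse derivative of a globally defined flow of this kind. We also prove that the contact condition does not restore rigidity and that, from dimension seven onward, it does not follow from preservation of the volume.
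\end{abstract}

\section{Introduction}

Fibrations of a round sphere by great circles arise naturally in the study of manifolds all of whose geodesics are closed, and much of their theory was developed in connection with the Blaschke conjecture \cite{GW,GWY,McKay}. The basic examples are the Hopf fibrations, whose fibres are cut out by the complex lines of an orthogonal complex structure. There are many others. Already on $S^3$ they form an infinite-dimensional space, which was described completely by Gluck and Warner \cite{GW}.

Once the fibres are oriented, each fibration determines a unit vector field, called a great circle flow. It is then natural to ask which of these flows preserve the volume. Equivalently, one looks for the stationary solutions of the incompressible Euler equations with unit speed and constant pressure. In dimension three the answer is due to Gluck and Gu \cite{GG}: there are many such flows on open subsets of $S^3$, but those defined on the whole sphere are Hopf flows. A different proof was given by Harris and Paternain \cite{HP}.

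The subject of this paper is the same question on $S^{2n+1}$, $n\geq2$, where to our knowledge it has not been answered. Preservation of the volume amounts to $2n$ first-order equations for $2n$ unknown functions, just as it does for $n=1$, so one might expect rigidity to persist. We prove that it fails for every $n\geq2$. For example, on the unit sphere of $\mathbb H\oplus\mathbb C$ the field
\begin{equation}\label{eq:example}
\xi(q,y)=\Big(\big(\cos(a|y|^2)\,\mathbf i+\sin(a|y|^2)\,\mathbf j\big)q,\ iy\Big)\,,\qquad a\neq0\,,
\end{equation}
is a volume-preserving great circle flow and it is not a Hopf flow.

The reason is that the volume constraint fixes only the characteristic polynomial of $\nabla\xi$. For $n=1$ this makes $\nabla\xi$ a complex structure on $\xi^\perp$, and the space of orbits becomes a holomorphic curve. For $n\geq2$ there is room for a nilpotent part, which allows us to pass from one holomorphic solution to another across the level sets of a common first integral.

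We use this observation in two ways. The first produces a family parametrized by arbitrary paths of orthogonal complex structures. The second extends to the whole sphere first-order data which in dimension three can occur only locally. Along the way we examine the distribution $\xi^\perp$. This is a contact structure for every great circle flow on $S^3$ \cite{Gluck}, but not for every one on a higher-dimensional sphere \cite{GY}. We show that both behaviours occur among volume-preserving flows.

\medskip

The paper is organized as follows. In Subsection \ref{sec:setting} we fix the notation and we put the volume constraint in algebraic form. Section \ref{sec:twist} contains the two constructions. In Section \ref{sec:main} we use them to prove our main results, Theorems \ref{thm:moduli} and \ref{thm:jets}, and we discuss the contact condition. In Appendix \ref{app:rigid} we show that the nilpotent part cannot be dispensed with.

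\subsection{General Setting}\label{sec:setting}

Let $E$ be a Euclidean space of dimension $2n+2$, with unit sphere $S$ and Levi-Civita connection $\nabla$ on $S$. For an even-dimensional Euclidean space $F$ we denote by $\mathcal J(F)$ the manifold of its orthogonal complex structures, that is, of the skew-symmetric endomorphisms $J$ with $J^2=-1$. If $\dim F=2m$, then $\mathcal J(F)\simeq O(2m)/U(m)$ has dimension $m(m-1)$.

\begin{definition}
A \emph{great circle flow} is a smooth unit vector field $\xi$ on $S$ whose flow is
\begin{equation}\label{eq:flow}
\varphi_t(X)=X\cos t+\xi(X)\sin t\,.
\end{equation}
It is a \emph{Hopf flow} if $\xi(X)=JX$ for a fixed $J\in\mathcal J(E)$, and it is \emph{volume-preserving} if $\operatorname{div}\xi=0$. Two flows are \emph{congruent} if one is the push-forward of the other by an element of $O(E)$.
\end{definition}

For $X\in S$ let $H_X\subset E$ be the orthogonal complement of the span of $X$ and $\xi(X)$. It does not change along an orbit. Differentiating $\langle\xi,X\rangle=0$ and $|\xi|^2=1$, we see that the Euclidean derivative $D\xi$ maps $H_X$ to itself, so that it agrees there with $\nabla\xi$. We set
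\[
B_X:=D\xi|_{H_X}\,,\qquad N_X:=B_X^2+1\,.
\]
For a Hopf flow, $B_X\in\mathcal J(H_X)$ and $N_X=0$.

\begin{lemma}\label{lem:nilpotent}
A great circle flow is volume-preserving if and only if $N_X$ is nilpotent for all $X\in S$.
\end{lemma}

\begin{proof}
The differential of $\varphi_t$ maps $\xi$ to $\xi$. By \eqref{eq:flow} it acts on $H_X$ as $\cos t+B_X\sin t$. Hence the volume is preserved if and only if $\det(\cos t+B_X\sin t)=1$ for all $t$ and $X$. By homogeneity this means $\det(\lambda+B_X)=(\lambda^2+1)^n$. As $B_X$ is real, this holds exactly when its only eigenvalues are $\pm i$, that is, when $N_X$ is nilpotent.
\end{proof}

\begin{remark}\label{rem:contact}
Let $\alpha:=\langle\xi,\cdot\rangle$. Since $|\xi|=1$ and $\nabla_\xi\xi=0$, we have $d\alpha(\xi,\cdot)=0$, while
\[
d\alpha(h,h')=\langle B_Xh,h'\rangle-\langle h,B_Xh'\rangle\,,\qquad h,h'\in H_X\,.
\]
Thus $\alpha$ is a contact form if and only if this two-form is non-degenerate on every $H_X$. In that case $\xi$ is its Reeb field.
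\end{remark}

\section{Twisted Hopf Fields}\label{sec:twist}

In this section we construct two classes of volume-preserving great circle flows. In both cases it is convenient to work on a ball of $E$ and to restrict to the sphere only at the end.

\subsection{Circular fields}

We denote by $D_r\subset E$ the open ball of radius $r\in(0,\infty]$ centred at the origin.

\begin{definition}
A smooth map $\Xi\colon D_r\to E$ is a \emph{circular field} if $|\Xi(X)|=|X|$, $\langle\Xi(X),X\rangle=0$, and the flow of $\Xi$ is $X\mapsto X\cos t+\Xi(X)\sin t$.
\end{definition}

No homogeneity in $X$ is required.

\begin{lemma}\label{lem:restrict}
Let $\Xi$ be a circular field on $D_r$, $r>1$, whose flow preserves the Lebesgue measure. Then $\xi:=\Xi|_S$ is a volume-preserving great circle flow.
\end{lemma}

\begin{proof}
By definition $\xi$ is a great circle flow. At a point of $S$ we have $\operatorname{div}_E\Xi=\operatorname{div}_S\xi+\langle D\Xi(X),X\rangle$, where $D\Xi(X)$ is the radial derivative. Differentiating $\langle\Xi,X\rangle=0$ in the radial direction shows that the last term vanishes.
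\end{proof}

\subsection{Twisting by a family of complex structures}

Fix an orthogonal splitting $E=E_1\oplus E_2$ into subspaces of even dimension, write $X=(x,y)$, and fix $J_2\in\mathcal J(E_2)$.

\begin{proposition}\label{prop:linear}
Let $J\colon E_2\to\mathcal J(E_1)$ be a smooth map such that $J(e^{tJ_2}y)=J(y)$ for all $t$ and $y$. Then
\begin{equation}\label{eq:linear}
\Xi(x,y):=\big(J(y)x,\ J_2y\big)
\end{equation}
restricts to a volume-preserving great circle flow on $S$.
\end{proposition}

\begin{proof}
Since $J(y)$ and $J_2$ are orthogonal and skew-symmetric, $|\Xi|=|X|$ and $\langle\Xi,X\rangle=0$. By the invariance of $J$, the curve
\[
t\mapsto\big(e^{tJ(y)}x,\ e^{tJ_2}y\big)=X\cos t+\Xi(X)\sin t
\]
is the integral curve of $\Xi$ through $X$. Hence $\Xi$ is circular. Its derivative is block triangular, with diagonal blocks $J(y)$ and $J_2$, so its divergence vanishes. Lemma \ref{lem:restrict} concludes the proof.
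\end{proof}

We next compute the first-order data of these flows. Fix $X=(x,y)\in S$ and set
\[
I:=J(y)\oplus J_2\,,\qquad C(u,v):=\big(DJ_y(v)\,x,\ 0\big)\,,\qquad K_X:=H_X\cap E_1\,.
\]
Since $\xi(X)=IX$, both $H_X$ and $K_X$ are $I$-invariant. The space $K_X$ is the orthogonal complement of $x$ and $J(y)x$ in $E_1$.

\begin{lemma}\label{lem:jet}
For the flow \eqref{eq:linear} we have, on $H_X$,
\begin{equation}\label{eq:BN}
B_X=I+C\,,\qquad N_X=IC+CI\,.
\end{equation}
Moreover $T:=1-\frac12IC$ is a unipotent automorphism of $H_X$, and
\begin{equation}\label{eq:dalpha}
d\alpha(T^{-1}h,T^{-1}h')=2\langle Ih,h'\rangle-\tfrac12\langle ICh,Ch'\rangle\,,\qquad h,h'\in H_X\,.
\end{equation}
\end{lemma}

\begin{proof}
The formula for $B_X$ is obtained by differentiating \eqref{eq:linear}. The vector $DJ_y(v)x$ is orthogonal to $x$ because $DJ_y(v)$ is skew-symmetric. It is orthogonal to $J(y)x$ because $|J(y)x|$ does not depend on $y$. Hence $C$ takes values in $K_X$, and it clearly vanishes on $K_X$. Therefore $C^2=CIC=0$. This yields the formula for $N_X$, as well as $(IC)^2=0$ and $CT=C$. Finally
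\begin{align*}
2\langle ITh,Th'\rangle&=2\big\langle Ih+\tfrac12Ch,\ h'-\tfrac12ICh'\big\rangle\\
&=2\langle Ih,h'\rangle+\langle Ch,h'\rangle-\langle h,Ch'\rangle+\tfrac12\langle ICh,Ch'\rangle\,.
\end{align*}
By Remark \ref{rem:contact} the first three terms add up to $d\alpha(h,h')$. Replacing $h,h'$ with $T^{-1}h,T^{-1}h'$ gives \eqref{eq:dalpha}.
\end{proof}

\subsection{Twisting by a partially holomorphic map}

We now identify $E$ with $\mathbb C^n\times\mathbb C$ and write $Z=(z,y)$. We denote by $z\cdot w=\sum_jz_jw_j$ the complex bilinear product on $\mathbb C^n$.

\begin{proposition}\label{prop:holo}
Let $w\colon E\to\mathbb C^n$ be a smooth map such that
\begin{enumerate}
\item $w$ is holomorphic in $z$ for each fixed $y$;
\item $w(e^{it}Z)=e^{it}w(Z)$ for all $t\in\mathbb R$;
\item $z\cdot w(z,y)=0$;
\item $\|Dw\|\leq\frac12$ on $\overline{D_4}$.
\end{enumerate}
Then $\Psi(Z):=Z+(\overline{w(Z)},0)$ maps an open set $U\subset D_2$ diffeomorphically onto $D_2$, and the formula
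\begin{equation}\label{eq:holo}
\Xi(\Psi(Z)):=iZ-i\,(\overline{w(Z)},0)\,,\qquad Z\in U\,,
\end{equation}
defines a field which restricts to a volume-preserving great circle flow on $S$.
\end{proposition}

\begin{proof}
Condition 2 gives $w(0)=0$. By condition 4, $\Psi$ is an injective local diffeomorphism on $D_4$. For $X\in D_2$ the map $Z\mapsto X-(\overline{w(Z)},0)$ is a contraction of $\overline{D_4}$ into $D_4$, so $\Psi(D_4)\supset D_2$. By condition 3, $Z$ and $(\bar w,0)$ are orthogonal for the Hermitian product, whence
\[
|\Psi(Z)|^2=|Z|^2+|w(Z)|^2\,.
\]
This function is invariant under $Z\mapsto e^{it}Z$. Hence $U:=D_4\cap\Psi^{-1}(D_2)$ is invariant as well, and it is contained in $D_2$.

The field $\Xi$ is the generator of the flow $\Psi\circ e^{it}\circ\Psi^{-1}$ on $D_2$, since
\[
\Psi(e^{it}Z)=e^{it}Z+e^{-it}(\overline{w(Z)},0)=\Psi(Z)\cos t+\Xi(\Psi(Z))\sin t\,.
\]
The norm of the left hand side does not depend on $t$. Therefore $\Psi(Z)$ and $\Xi(\Psi(Z))$ are orthogonal and have equal length, that is, $\Xi$ is circular.

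The map $\Psi$ does not change $y$. Hence $\det D\Psi$ is the real determinant of $u\mapsto u+\overline{Wu}$ on $\mathbb C^n$, where $W$ is the derivative of $w$ with respect to $z$. By condition 1, $W$ is complex linear, so that differentiating condition 2 yields $W(e^{it}Z)=W(Z)$. Thus $\det D\Psi$ is constant along the orbits of $e^{it}$, and $\Psi\circ e^{it}\circ\Psi^{-1}$ has Jacobian $1$. Lemma \ref{lem:restrict} concludes the proof.
\end{proof}

\begin{remark}\label{rem:holo}
Suppose that $Dw$ is complex linear in all variables at a point $Z$. Then $\mu:=(\overline{Dw},0)$ is antilinear and $D\Psi=1+\mu$. Differentiating \eqref{eq:holo} gives $D\Xi\circ(1+\mu)=i-i\mu=(1+\mu)i$. Hence, at $\Psi(Z)$,
\begin{equation}\label{eq:conj}
D\Xi=(1+\mu)\,i\,(1+\mu)^{-1}\,.
\end{equation}
In particular $N$ vanishes there if $\Psi(Z)\in S$.
\end{remark}

\section{Flexibility of Volume-Preserving Great Circle Flows}\label{sec:main}

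We now apply the constructions of Section \ref{sec:twist}. Throughout this section $n\geq2$.

\paragraph{An infinite-dimensional family.}
Choose $\dim E_1=2n$ and $\dim E_2=2$, so that $\mathcal J(E_1)$ has positive dimension. To every smooth path $\gamma\colon[0,1]\to\mathcal J(E_1)$ we associate the field
\[
\xi_\gamma(x,y):=\big(\gamma(|y|^2)\,x,\ J_2y\big)\,,\qquad(x,y)\in S\,.
\]

\begin{theorem}\label{thm:moduli}
Let $n\geq2$ and let $\gamma,\tilde\gamma\colon[0,1]\to\mathcal J(E_1)$ be smooth, non-constant paths. Then
\begin{enumerate}
\item $\xi_\gamma$ is a volume-preserving great circle flow on $S^{2n+1}$ which is not a Hopf flow;
\item $\xi_\gamma$ and $\xi_{\tilde\gamma}$ are congruent if and only if $\tilde\gamma=g_1\gamma g_1^{-1}$ for a fixed $g_1\in O(E_1)$;
\item $\alpha=\langle\xi_\gamma,\cdot\rangle$ is a contact form with Reeb field $\xi_\gamma$, and $\alpha\wedge(d\alpha)^n=\pm2^nn!\,\mathrm{vol}_S$.
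\end{enumerate}
In particular every $C^\infty$-neighbourhood of a Hopf flow contains an infinite-dimensional family of congruence classes of real-analytic, volume-preserving great circle flows.
\end{theorem}

\begin{proof}
Extend $\gamma$ smoothly to $\mathbb R$ and apply Proposition \ref{prop:linear} to $J(y):=\gamma(|y|^2)$. This shows that $\xi_\gamma$ is a volume-preserving great circle flow. Evaluating $\gamma$ and $\gamma'$ at $|y|^2$, Lemma \ref{lem:jet} gives
\begin{equation}\label{eq:Ngamma}
C(u,v)=2\langle y,v\rangle\,\gamma'x\,,\qquad
N_X(u,v)=2\langle y,v\rangle\,\gamma\gamma'x+2\langle y,J_2v\rangle\,\gamma'x\,,
\end{equation}
where we regard $E_1$ as a subspace of $E$.

If $y=0$ or $\gamma'x=0$, then $N_X=0$. Otherwise $\gamma'x$ and $\gamma\gamma'x$ are linearly independent, and $y,J_2y$ is a basis of $E_2$. In this case $N_X(u,v)=0$ if and only if $v=0$. Hence $\ker N_X=K_X$, which has dimension $2n-2$, and $N_X\neq0$. As $\gamma$ is not constant, there is $s\in(0,1)$ with $\gamma'(s)\neq0$. Thus $N$ does not vanish identically, which proves item 1.

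We claim that $E_1$ is the span of the spaces $\ker N_X$, taken over the points with $N_X\neq0$. We have just seen that all these spaces lie in $E_1$. Fix $s$ as above and $y$ with $|y|^2=s$. The condition $\gamma'(s)x\neq0$ defines a non-empty open subset of the sphere $|x|^2=1-s$. Since $n\geq2$, this subset contains two points which span distinct $\gamma(s)$-complex lines. These lines meet only at the origin, so their orthogonal complements in $E_1$ span $E_1$. This proves the claim.

Suppose now that $g\in O(E)$ maps $\xi_\gamma$ to $\xi_{\tilde\gamma}$. It intertwines the tensors $N$, so by the claim it preserves $E_1$, and $g=g_1\oplus g_2$. Comparing the first components of the two fields we find $\tilde\gamma(s)g_1x=g_1\gamma(s)x$ whenever $|x|^2=1-s$. Therefore $\tilde\gamma=g_1\gamma g_1^{-1}$ on $[0,1)$ and, by continuity, on $[0,1]$. Conversely, if this relation holds, $g_1\oplus1$ is a congruence. This proves item 2.

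By \eqref{eq:Ngamma} the rank of $C$ is at most one, so the last term of \eqref{eq:dalpha} vanishes. Thus $d\alpha|_{H_X}$ is the pull-back of $2\langle I\cdot,\cdot\rangle$ by a map of determinant one. Item 3 follows from Remark \ref{rem:contact}.

Finally, every Hopf flow is of the form $\xi_\gamma$ for a suitable splitting and a constant path. The field $\xi_\gamma$ is real-analytic if $\gamma$ is, and it depends continuously on $\gamma$ in the $C^\infty$-topology. The analytic paths near a constant one form an infinite-dimensional family, while $O(E_1)$ is finite-dimensional. Item 2 therefore gives the last assertion.
\end{proof}

\begin{remark}
The field \eqref{eq:example} is the case $n=2$, $\gamma(s)=\cos(as)\,\mathbf i+\sin(as)\,\mathbf j$. If instead $\gamma$ equals a fixed complex structure outside a short interval, then $\xi_\gamma$ agrees with a Hopf flow outside an arbitrarily thin neighbourhood of a hypersurface $S^{2n-1}\times S^1$.
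\end{remark}

\paragraph{Prescribing the transverse derivative.}
On $S^3$ the volume constraint says that $B_X$ is a complex structure, and the theorem of Gluck and Gu adds that, for a globally defined flow, it is orthogonal. We show that for $n\geq2$ no such restriction exists near the orthogonal complex structures.

\begin{theorem}\label{thm:jets}
For each $n\geq2$ there is $\delta>0$ with the following property. Let $X_0,\xi_0\in E$ be orthonormal and let $H$ be the orthogonal complement of their span. Let $B\in\operatorname{End}(H)$ satisfy $B^2=-1$ and $\|B-J_0\|\leq\delta$ for some $J_0\in\mathcal J(H)$. Then there is a volume-preserving great circle flow $\xi$ on $S^{2n+1}$ such that
\[
\xi(X_0)=\xi_0\,,\qquad B_{X_0}=B\,,
\]
and such that $N$ vanishes in a neighbourhood of $X_0$.
\end{theorem}

\begin{proof}
We assume $\delta<1/3$ and we divide the proof into three steps.

\emph{Step 1: an adapted orthogonal complex structure.} The transpose $B^T$ also squares to $-1$, so $\{u-iB^Tu\mid u\in H\}$ is a complex subspace of $H\otimes\mathbb C$ of dimension $n$. Since $n\geq2$, it contains a non-zero vector which is null for the complex bilinear extension of the scalar product. After rescaling, its real and imaginary parts are orthonormal vectors $e,f\in H$ with
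\[
B^Te=-f\,,\qquad B^Tf=e\,.
\]
The unit vectors $f$ and $J_0e$ are orthogonal to $e$, and $|f-J_0e|=|(B-J_0)^Te|\leq\delta$. Let $R$ be the rotation of their plane which takes $J_0e$ to $f$, extended by the identity, with $R=1$ if the two vectors coincide. Then $Re=e$ and $\|R-1\|\leq\delta$. Hence $J_1:=RJ_0R^{-1}\in\mathcal J(H)$ satisfies
\begin{equation}\label{eq:J1}
J_1e=f\,,\qquad\|J_1-B\|\leq3\delta\,,\qquad(J_1-B)^Te=(J_1-B)^Tf=0\,.
\end{equation}

\emph{Step 2: the Cayley transform.} Set $\mu:=(J_1+B)^{-1}(J_1-B)$, so that $\|\mu\|\leq3\delta/(2-3\delta)$ and $1+\mu=2(J_1+B)^{-1}J_1$. Since $J_1^2=B^2=-1$, we have $B(J_1+B)=(J_1+B)J_1$ and $J_1(J_1+B)=(J_1+B)B$. These identities give
\begin{equation}\label{eq:cayley}
\mu J_1=-J_1\mu\,,\qquad B=(1+\mu)J_1(1+\mu)^{-1}\,.
\end{equation}
Moreover $J_1+B$ and $J_1-B$ anticommute, whence $\mu=-(J_1-B)(J_1+B)^{-1}$. By \eqref{eq:J1} the image of $\mu$ is orthogonal to $e$ and $f$.

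\emph{Step 3: the twisting map.} Make $E$ a Hermitian space by letting $i$ act as $J_1$ on $H$ and by setting $iX_0:=\xi_0$. Choose unitary coordinates $(z,y)\in\mathbb C^n\times\mathbb C$ whose last basis vector is $(X_0+e)/\sqrt2$. Then $X_0=(z_0,1/\sqrt2)$ with $|z_0|^2=1/2$.

Extend $\mu$ by zero on $\mathbb CX_0$. It is antilinear and its image is orthogonal to $\mathbb CX_0\oplus\mathbb Ce$, a space which contains both the last axis and $(z_0,0)$. Therefore $\mu Z=(\overline{\ell(Z)},0)$ for a complex linear map $\ell\colon E\to\mathbb C^n$ such that
\[
\ell(X_0)=0\,,\qquad z_0\cdot\ell(Z)=0\quad\text{for all }Z\in E\,.
\]
Fix once and for all a smooth function $\chi$ with $\chi(s)=0$ for $s\leq1/8$ and $\chi(s)=1$ for $s\geq1/4$, and define
\[
w(Z):=\frac{\sqrt2\,\chi(|y|^2)}{y}\,\Big[(\bar z_0\cdot z)\,\ell(Z)-\big(\ell(Z)\cdot z\big)\,\bar z_0\Big]\,.
\]
This map is smooth, and conditions 1--3 of Proposition \ref{prop:holo} hold by inspection. On $\overline{D_4}$ its derivative is bounded by $c\|\mu\|$, with $c$ depending only on $\chi$. Hence condition 4 holds if $\delta$ is small enough.

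Let $\xi$ be the resulting flow. The properties of $\ell$ give $w(X_0)=0$ and $Dw|_{X_0}=2|z_0|^2\ell=\ell$. Thus $\Psi(X_0)=X_0$ and $\xi(X_0)=iX_0=\xi_0$. On the region $|y|^2>1/4$ the map $w$ is holomorphic in all variables, so $N=0$ there by Remark \ref{rem:holo}. Finally \eqref{eq:conj} and \eqref{eq:cayley} yield $B_{X_0}=B$.
\end{proof}

\paragraph{The contact condition.}
By Theorem \ref{thm:moduli}, requiring $\xi^\perp$ to be a contact structure does not single out the Hopf flows. In higher dimensions this requirement is not automatic either.

\begin{proposition}\label{prop:noncontact}
For every $n\geq3$ there is a real-analytic, volume-preserving great circle flow on $S^{2n+1}$ for which $\xi^\perp$ is not a contact structure.
\end{proposition}

\begin{proof}
Take $\dim E_1=4$ and $\dim E_2=2n-2\geq4$. Fix $J_0\in\mathcal J(E_1)$ and $X_0=(x_0,y_0)\in S$ with $x_0\neq0$ and $y_0\neq0$. Choose a unit vector $k\in E_1$ orthogonal to $x_0,J_0x_0$, and a unit vector $v_0\in E_2$ orthogonal to $y_0,J_2y_0$.

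Write $(a\wedge b)u:=\langle b,u\rangle a-\langle a,u\rangle b$. For $a\in\{k,J_0k\}$ set
\[
Y_a:=2|x_0|^{-2}\big(a\wedge x_0-J_0a\wedge J_0x_0\big)\,,\qquad A_a:=\tfrac12J_0Y_a\,.
\]
The map $Y_a$ is skew-symmetric, it anticommutes with $J_0$, and $Y_ax_0=2a$. Hence $A_a$ is skew-symmetric and $[A_a,J_0]=Y_a$.

Let $(v,v'):=\langle v,v'\rangle+i\langle v,J_2v'\rangle$ be the Hermitian product of $E_2$, and set
\[
p(y):=|y_0|^{-2}(y,v_0)\,\overline{(y,y_0)}\,,\qquad
A(y):=\operatorname{Re}p(y)\,A_k+\operatorname{Im}p(y)\,A_{J_0k}\,.
\]
The function $p$ is invariant under $e^{tJ_2}$, it vanishes at $y_0$, and its derivative there is $v\mapsto(v,v_0)$. Thus Proposition \ref{prop:linear} applies to the real-analytic map $J(y):=e^{A(y)}J_0e^{-A(y)}$. At $X_0$ we have $J(y_0)=J_0$ and
\[
C(u,v)=2\langle v,v_0\rangle\,k+2\langle v,J_2v_0\rangle\,J_0k\,.
\]
The vector $h:=(0,v_0)$ lies in $H_{X_0}$. For every $h'=(u,v)\in H_{X_0}$, equation \eqref{eq:dalpha} gives
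\[
d\alpha(T^{-1}h,T^{-1}h')=2\langle J_2v_0,v\rangle-\tfrac12\langle2J_0k,Ch'\rangle=0\,.
\]
Hence $d\alpha$ is degenerate on $H_{X_0}$.
\end{proof}

\begin{remark}
Together with \cite{GG}, Theorem \ref{thm:moduli} shows that, for $n\geq1$, all volume-preserving great circle flows on $S^{2n+1}$ are Hopf flows if and only if $n=1$. We do not claim that our constructions exhaust these flows for $n\geq2$. We also leave open whether Proposition \ref{prop:noncontact} holds on $S^5$.
\end{remark}

\appendix

\section{Flows without nilpotent part}\label{app:rigid}

We show that every counterexample has $N\neq0$ somewhere. The proof uses the embedding of the space of orbits into the complex quadric of oriented two-planes, a standard tool in the subject \cite{GW,GWY,McKay}. For $n=1$ the hypothesis below follows from preservation of the volume, by Lemma \ref{lem:nilpotent} and the Cayley--Hamilton theorem, and the statement is the theorem of \cite{GG}. We include the general case for completeness.

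\begin{proposition}
A great circle flow on $S^{2n+1}$ with $N_X=0$ for all $X$ is a Hopf flow.
\end{proposition}

\begin{proof}
The flow \eqref{eq:flow} is a free circle action, so its space of orbits $\Sigma$ is a closed, connected manifold of dimension $2n$. The map $\zeta(X):=X-i\xi(X)\in E\otimes\mathbb C$ satisfies $\zeta(\varphi_tX)=e^{it}\zeta(X)$. It therefore induces a map $\Sigma\to\mathbb P(E\otimes\mathbb C)$. This is injective, because $[\zeta]$ determines the great circle. It is an immersion, because $D\zeta(h)=h-iB_Xh\in H_X\otimes\mathbb C$ for $h\in H_X$.

If $B_X^2=-1$, then $iD\zeta(h)=D\zeta(B_Xh)$. Hence $\Sigma$ is a complex submanifold of dimension $n$. By Chow's theorem it is an irreducible projective variety.

The map $\zeta/\sqrt2$ identifies $S$ with the unit circle bundle of the tautological line bundle over $\Sigma$. Since $H^k(S;\mathbb Z)=0$ for $1\leq k\leq2n$, the Gysin sequence shows that the $n$-th power of the Euler class of this bundle generates $H^{2n}(\Sigma;\mathbb Z)$. Thus $\Sigma$ has degree one, and so it is a linear subspace $\mathbb P(F)$ with $\dim_{\mathbb C}F=n+1$, see \cite[Ch.~1, \S3]{GH}.

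The real linear map $\operatorname{Re}\colon F\to E$ is onto, because its image contains $S$. By dimension it is an isomorphism. It follows that $\xi(X)=-\operatorname{Im}(\operatorname{Re}^{-1}X)$ is linear in $X$. A linear unit field tangent to $S$ is given by a map which is both orthogonal and skew-symmetric, that is, by an element of $\mathcal J(E)$.
\end{proof}

\end{document}
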